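\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sub}{Br_{Sub}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NS}{\mathbb{S}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}{\mathscr{B}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
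\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Locally soluble fibres over toric varieties]{The leading constant for locally soluble fibres over toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the Loughran--Rome--Sofos conjecture on the number of everywhere locally soluble varieties in a family, and propose a corrected leading constant. We prove the corrected conjecture for every fibration over a split toric variety over $\Q$ whose non-split divisors lie in the toric boundary, whatever the Galois action on the degenerate fibres.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

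How many varieties in a family have a point over every completion of $\Q$? Serre \cite{Ser90} raised this question for conics, and Loughran and Smeets \cite{LS} conjectured the order of magnitude for general families over projective space. Loughran, Rome and Sofos \cite[Conj.~3.8]{LRS} then predicted an asymptotic formula, with an explicit constant, for families over weak Fano varieties.

This prediction already fails for sums of two squares. For $n\geq1$, write $|\mathbf y|=\max_i|y_i|$ and let
\[
N_n(B)=\frac14\#\left\{(x_1,x_2,\mathbf y)\in(\Z\setminus\{0\})^{n+3}:
\begin{array}{l}
\gcd(x_1,x_2)=\gcd(y_0,\dots,y_n)=1,\\
\max(|x_1||\mathbf y|^2,|x_2|)^2\,|\mathbf y|^{n-1}\leq B,\\
x_1x_2\text{ is a sum of two squares}
\end{array}\right\}.
\]
This counts, by anticanonical height, the soluble fibres of a conic bundle over $X_n=\PP(\mathcal O_{\PP^n}\oplus\mathcal O_{\PP^n}(2))$. The variety $X_n$ is weak Fano, and Fano if $n\geq2$. All hypotheses of the conjecture hold, and it predicts an asymptotic $c_nB$ with an explicit $c_n>0$.

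\begin{theorem}\label{thm:counter}
As $B\to\infty$ we have
\[
N_n(B)\sim\kappa_nc_nB,\qquad\text{where }\kappa_n=\frac2\pi\int_0^1\Big(\frac{n+3}{4+(n-1)t^2}\Big)^{1/2}\dd t.
\]
The sequence $\kappa_n$ increases from $\kappa_1=2/\pi$ to infinity. For $n\geq16$ the Loughran--Rome--Sofos conjecture is false, whichever thin set is removed.
\end{theorem}

The factor $\kappa_n$ has a geometric explanation, and Theorem~\ref{thm:counter} is a special case of a general result.

\subsection{A corrected conjecture}
Let $f:Y\to X$ be a dominant morphism of smooth projective varieties over a number field $k$, with geometrically integral generic fibre. Let $H$ be the height attached to an adelic metric on $-K_X$, and put $\rho=\operatorname{rank}\Pic X$. For $\Omega\subset X(k)$ let
\[
N_\Omega(B)=\#\{t\in X(k)\setminus\Omega: H(t)\leq B,\ t\in f(Y(\mathbf A_k))\}.
\]
To each prime divisor $D\subset X$, Loughran and Smeets attach a number $\delta_D\in[0,1]$, recalled in \S\ref{sec:setup}. It equals $1$ if the fibre over $D$ is split. Put $\Delta=\sum_D(1-\delta_D)$. As in \cite{LRS}, \emph{we assume throughout that every $\delta_D$ is positive and that some smooth fibre over a rational point is everywhere locally soluble.}

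Let $\mathcal P$ be the intersection of the dual effective cone with the hyperplane $\langle-K_X,v\rangle=1$. We define
\begin{equation}\label{eq:alpha}
\alpha(X,f)=\int_{\mathcal P}\prod_D\frac{\langle D,v\rangle^{\delta_D-1}}{\Gamma(\delta_D)}\dd v\ \in(0,\infty].
\end{equation}
We conjecture that this integral, when finite, replaces the effective cone constant, the Gamma factors and the modified Fujita invariants of \cite{LRS}. Their adelic factor, which we denote by $\tau(X,f)$, is unchanged.

For each non-empty face $F$ of the polytope $\mathcal P$, including $\mathcal P$ itself, put
\[
a_F=\dim F-\sum_{D:\ \langle D,\cdot\rangle\not\equiv0\text{ on }F}(1-\delta_D).
\]
Thus $a_{\mathcal P}=\rho-1-\Delta$. Let $a=\max_Fa_F$, and let $h+1$ be the largest number of faces in a chain of faces with $a_F=a$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective split toric variety over $\Q$. Suppose that $\delta_D=1$ for every $D$ outside the toric boundary. Then there is a thin set $\Omega_0\subset X(\Q)$ such that the following holds for every thin set $\Omega\supseteq\Omega_0$.
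\begin{enumerate}
\item If $\alpha(X,f)<\infty$, then
\[
N_\Omega(B)\sim\alpha(X,f)\,\tau(X,f)\,B(\log B)^{\rho-1-\Delta}.
\]
\item If $\alpha(X,f)=\infty$, then $N_\Omega(B)/(B(\log B)^{\rho-1-\Delta})\to\infty$, and
\[
B(\log B)^a\ll N_\Omega(B)\ll B(\log B)^a(\log\log B)^h.
\]
\end{enumerate}
\end{theorem}

The hypotheses of \cite{LRS} imply that $\alpha(X,f)$ is finite, and for $\rho=1$ the two constants agree (Lemmas~\ref{lem:faces} and~\ref{lem:compare}). Thin sets in $\PP^n$ are negligible, so we obtain:

\begin{corollary}\label{cor:Pn}
The conjectures of Loughran--Smeets and Loughran--Rome--Sofos hold for every fibration over $\PP^n_\Q$ whose non-split divisors are linearly independent hyperplanes defined over $\Q$.
\end{corollary}

\subsection{Examples and earlier work}

\begin{example}
Let $d\geq3$. Consider the family over $\PP^{d+1}$ of all Thue curves $x_0w^d=G(u,v)$, where $G$ is a binary form of degree $d$. The only non-split divisor is $x_0=0$. The fibre over it consists of $d$ lines, permuted by $S_d$. Hence the number of everywhere locally soluble members of naive height at most $B$ is asymptotic to $c_dB^{d+2}(\log B)^{-\Delta}$, where $c_d>0$ and $\Delta=\sum_{j=0}^d(-1)^j/j!$.
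\end{example}

\begin{example}
In \cite[Ex.~1.5]{LRS} there are families over $(\PP^1)^2$ and $(\PP^1)^3$ with the unexplained growth rates $B\log\log B/\log B$ and $B(\log\log B)^2$. For these \eqref{eq:alpha} diverges, with $(a,h)=(-1,1)$ and $(0,2)$ respectively. So the upper bound in Theorem~\ref{thm:main}(2) is attained. We expect it always to be attained, but do not prove this. The thin set cannot be omitted, by an example of Browning--Lyczak--Sarapin \cite{BLS}; see also Wilson \cite{Wil}.
\end{example}

\begin{remark}[Previous results]
Corollary~\ref{cor:Pn} was known for diagonal conics \cite{LRS}, for generalised Fermat curves by Koymans--Paterson--Santens--Shute \cite{KPSS}, and for products of conics with monomial coefficients by Chan--Koymans--Rome \cite{CKR}. We recover their main terms, but give no rate of convergence. Loughran \cite{Lou} treated algebraic Brauer classes on anisotropic tori. Other non-split loci, which our theorem does not cover, are studied in \cite{DaS,GGSW,LM,Sof}. We know of no earlier asymptotic formula with $\Delta>0$ in which the components of a non-split fibre have non-abelian geometric monodromy.
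\end{remark}

\begin{remark}[Comparison to the hyperbola method]
The closest work is that of Mitankin--Sch\"afer--Schindler--Wilsch \cite{MSSW}. They consider fibre products of families over a split toric variety, where each factor involves only the Cox coordinates of one degree and an asymptotic formula is assumed for each factor. They obtain the predicted rate of growth, provided that an integral of the same shape as \eqref{eq:alpha} converges. They also give a combinatorial test for this, akin to Lemma~\ref{lem:faces}(1), and leave the divergent case open. Theorem~\ref{thm:main} requires neither a product structure nor an assumed asymptotic.
\end{remark}

\begin{remark}[Methods]
In \cite{CKR,KPSS,LRS}, solubility at a prime dividing one coordinate is detected by power residue symbols in the other coordinates. In general it is detected by a trace function, which is not multiplicative and obeys no reciprocity law. We remove these trace functions by examining the \emph{largest} prime at which one occurs. If this prime is small compared with a coordinate on which the function depends, we combine a bilinear decomposition in the style of Daboussi, K\'atai and Ramar\'e (see \cite{Kat}) with Heath-Brown's $q$-analogue of van der Corput's method \cite{HB78}. The resulting complete sums are treated as in \cite{FKM}. If the prime is large we sum over it, using the Chebotarev theorem in families of Lemke Oliver and Smith \cite{LOS}. What remains is handled by the method of linked variables of Heath-Brown \cite{HB93} and Fouvry--Kl\"uners \cite{FK}.
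\end{remark}

\subsection{Structure of the paper}
In \S\ref{sec:conj} we state the corrected conjecture and compare it with the original. The core of the paper is \S\ref{sec:boxes}, which gives an asymptotic formula in lopsided boxes. In \S\ref{sec:toric} we prove an upper bound valid in all boxes and deduce Theorems~\ref{thm:main} and~\ref{thm:counter}.

\section{The conjecture}\label{sec:conj}

\subsection{Set-up}\label{sec:setup}
Let $X$ be weak Fano or split toric. For a prime divisor $D$, let $K_D/k(D)$ be the splitting field of the geometric components of the fibre over the generic point of $D$, and let $G_D$ be its Galois group. Let $C_D\subseteq G_D$ be the set of elements that fix a component of multiplicity one. Then $\delta_D=|C_D|/|G_D|$. By \cite[Lem.~2.4]{LRS}, the subordinate Brauer group $\Sub(X,f)$ consists of the $b\in\Br k(X)$ whose residue at each $D$ is a character of $G_D$ that is trivial on $C_D$.

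Let $\tau(X,f)$ be the product of $|\Sub(X,f)/\Br k|$ and the Tamagawa volume in \cite[Conj.~3.8]{LRS}. It is positive by \cite[Prop.~3.15]{LRS}, whose proof needs only our standing assumptions on $f$. Write $e_v(b,t)=\exp(2\pi i\inv_vb(t))$. In the setting of Theorem~\ref{thm:main}, \cite[Lem.~3.13]{LRS} gives
\begin{equation}\label{eq:tau}
\tau(X,f)=\sum_{b\in\Sub(X,f)/\Br\Q}\ \int_{f(Y(\R))}e_\infty(b,t)\dd\tau_\infty\prod_p\Big(1-\frac1p\Big)^{\rho-\Delta}\int_{f(Y(\Q_p))}e_p(b,t)\dd\tau_p,
\end{equation}
where the $\tau_v$ are Peyre's local measures. Euler products are ordered by the size of $p$.

\subsection{The effective cone integral}
We normalise Lebesgue measure on $(\Pic X)^\vee_\R$ by the dual lattice. The measure on the slices $\langle-K_X,v\rangle=s$ is its quotient by $\mathrm ds$. Let $U$ be the complement of the non-split divisors.

\begin{lemma}\label{lem:faces}
\leavevmode
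\begin{enumerate}
\item We have $\alpha(X,f)<\infty$ if and only if $a_F<a_{\mathcal P}$ for every proper face $F$.
\item This holds if $\rho=1$ or $k[U]^\times=k^\times$.
\item In the setting of Theorem~\ref{thm:main}, let $D_1,\dots,D_r$ be the boundary divisors and put $v_i=\langle D_i,v\rangle$. Let $I(s)$ be the integral of $\prod_iv_i^{\delta_{D_i}-1}$ over the part of $s\mathcal P$ where all $v_i\geq1$. Then $I(s)\ll s^a(\log2s)^h$ for $s\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Subdivide $\mathcal P$ barycentrically. Consider the simplex of a flag $F_0\subset\dots\subset F_{\rho-1}=\mathcal P$, with barycentric coordinates $\lambda_0,\dots,\lambda_{\rho-1}$. On it $\langle D,v\rangle\asymp\lambda_j+\dots+\lambda_{\rho-1}$, where $F_j$ is the first face on which $D$ does not vanish. Substitute $\lambda_j+\dots+\lambda_{\rho-1}=\exp(-t_0-\dots-t_{j-1})$. Up to bounded factors, the integral over the simplex becomes
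\[
\int_{t_0,\dots,t_{\rho-2}\geq0}\exp\Big(\sum_j(a_{F_j}-a_{\mathcal P})t_j\Big)\dd\mathbf t.
\]
This proves (1). For (3), we multiply by $s^{a_{\mathcal P}}$ and restrict to $\sum_jt_j\leq\log s+O(1)$.

If $\rho=1$ there are no proper faces. If $k[U]^\times=k^\times$, the classes of the non-split divisors are linearly independent. So at most $\rho-1-\dim F$ of them vanish on $F$. Each has $1-\delta_D<1$, which gives (2).
\end{proof}

\subsection{The corrected conjecture}

\begin{conjecture}\label{conj}
Let $X$ be weak Fano with $\Br X=\Br_1X$, and suppose that $\alpha(X,f)<\infty$. Then for every sufficiently large thin set $\Omega$ we have
\[
N_\Omega(B)\sim\alpha(X,f)\,\tau(X,f)\,B(\log B)^{\rho-1-\Delta}.
\]
\end{conjecture}

The reasoning is as follows. The logarithmic heights of a point of anticanonical height $B$ define an element $v\log B$, typically with $v\in\mathcal P$. The point meets $D$ in an ideal of norm about $B^{\langle D,v\rangle}$. By the Selberg--Delange method, the chance that no prime factor of this ideal obstructs solubility should be proportional to $(\langle D,v\rangle\log B)^{\delta_D-1}/\Gamma(\delta_D)$. It remains to average over $v$.

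The conjecture of \cite{LRS} assumes that $\rho=1$ or $k[U]^\times=k^\times$. In place of $\alpha(X,f)$ it has
\[
\alpha_{\mathrm{LRS}}(X,f)=\frac{\alpha^*(X)}{\Gamma(X,f)}\prod_D\eta(D)^{1-\delta_D}.
\]
Here $\alpha^*(X)$ is the integral of $e^{-\langle-K_X,v\rangle}$ over the dual effective cone, and $\eta(D)$ is the largest $t$ for which $-K_X-tD$ is pseudo-effective. The factor $\Gamma(X,f)$ is $\prod_D\Gamma(\delta_D)$ if $\rho=1$, and $\Gamma(\rho-\Delta)$ otherwise. The next lemma covers the cases in which the conjecture was tested in \cite{LRS}. It also explains why two kinds of Gamma factor were observed.

\begin{lemma}\label{lem:compare}
We have $\alpha(X,f)=\alpha_{\mathrm{LRS}}(X,f)$ if $\rho=1$, or if $\Delta=0$, or if the effective cone is simplicial and the $D$ with $\delta_D<1$ lie on distinct extremal rays.
\end{lemma}
\begin{proof}
If $\rho=1$, then $\mathcal P$ is a point of mass $\alpha^*(X)$ at which $\langle D,v\rangle=1/\eta(D)$. In the other cases, homogeneity gives
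\[
\Gamma(\rho-\Delta)\alpha(X,f)=\int e^{-\langle-K_X,v\rangle}\prod_D\frac{\langle D,v\rangle^{\delta_D-1}}{\Gamma(\delta_D)}\dd v,
\]
the integral being over the whole dual cone. This settles $\Delta=0$. If the cone is simplicial with generators $E_i$, then $-K_X=\sum\eta(E_i)E_i$, and the integral factors in the coordinates $\eta(E_i)\langle E_i,v\rangle$.
\end{proof}

\section{Counting in lopsided boxes}\label{sec:boxes}

\subsection{Statement of Theorem~\ref{thm:box}}
Let $r\geq2$, and let $H_i\subset\A^r_\Q$ be the hyperplane $x_i=0$.

\begin{definition}\label{def:system}
A \emph{system of local conditions} consists of
\begin{itemize}
\item finite Galois extensions $K_i/\Q(H_i)$ with groups $G_i$, and conjugation-stable subsets $C_i\subseteq G_i$ containing $1$;
\item functions $w_p:\Z_p^r\to\{0,1\}$, each locally constant outside a closed null set,
\end{itemize}
with the following property. There are an integer $p_0$ and a closed subset $Z\subset\A^r$ of codimension at least $2$, containing $H_i\cap H_j$ for all $i\neq j$, such that $K_i$ extends to a finite \'etale cover of $H_i^\circ=H_i\setminus Z$ over $\Z[1/p_0!]$. Call $\x\in\Z_p^r$ \emph{regular} if $\x\bmod p\notin Z$ and no $x_i$ is divisible by $p^2$. For $p>p_0$ and regular $\x$ we require that
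\[
w_p(\x)=\begin{cases}1,&\text{if }p\nmid x_1\cdots x_r,\\ \one_{C_i}(\Frob_p\x),&\text{if }p\mid x_i.\end{cases}
\]
Here $\Frob_p\x$ is the Frobenius class of $\x\bmod p\in H_i^\circ(\F_p)$. We put $\delta_i=|C_i|/|G_i|$ and $\Delta=\sum_i(1-\delta_i)$.
\end{definition}

For a smooth $\Q$-variety $W$ we have $\Br(W\times\Gm)=\Br W\oplus\mathrm H^1(W,\Q/\Z)$, by purity and homotopy invariance \cite{CTS}. By induction, each class in $\Br\Gm^r$ that vanishes at $(1,\dots,1)$ is uniquely of the form
\begin{equation}\label{eq:b}
b=b_\varepsilon+\sum_i(x_i,\chi_i),\qquad b_\varepsilon=\sum_{i<j}\varepsilon_{ij}(x_i,x_j).
\end{equation}
Here $\varepsilon_{ij}=\varepsilon_{ji}\in\{0,1\}$, and the $\chi_i$ are primitive Dirichlet characters, also viewed as Galois characters. We normalise cyclic algebras so that $e_p((x_i,\chi),\x)=\chi(p)^{v_p(x_i)}$ when $\chi$ is unramified at $p$. Let $\psi_{i,\varepsilon}$ be the character cut out by the square root of $\prod_{j\neq i}x_j^{\varepsilon_{ij}}$. Up to inversion, the residue of $b$ along $H_i$ is $\psi_{i,\varepsilon}\chi_i$. Let $\br$ be the finite group of those $b$ for which each $\psi_{i,\varepsilon}\chi_i$ is a character of $G_i$ that is trivial on $C_i$.

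\begin{theorem}\label{thm:box}
Fix a system of local conditions, $\eta\in(0,1)$, $\theta\in(1,2]$ and $\sigma\in\{\pm1\}^r$. Let $\mathcal X=\{\x\in\R^r:B_i<\sigma_ix_i\leq\theta B_i\}$. As $B\to\infty$, uniformly for $B^\eta\leq B_i\leq B$, we have
\[
\sum_{\x\in\mathcal X\cap\Z^r}\prod_pw_p(\x)=(\mathfrak c(\sigma)+o(1))\vol(\mathcal X)\prod_{i=1}^r\frac{(\log B_i)^{\delta_i-1}}{\Gamma(\delta_i)},
\]
where
\[
\mathfrak c(\sigma)=\sum_{b\in\br}e_\infty(b,\sigma)\prod_p\Big(1-\frac1p\Big)^{-\Delta}\int_{\Z_p^r}w_p(\x)e_p(b,\x)\dd\x.
\]
We have $\mathfrak c(\sigma)>0$ if there is $\x^0\in\Z^r$, with all $\sigma_ix_i^0>0$, such that every $w_p$ equals $1$ near $\x^0$.
\end{theorem}

Throughout the proof we write $L=\log B$, $V=\vol(\mathcal X)$ and $z=L^A$, where $A$ is a large constant. The notation $n\sim N$ means $N<n\leq2N$.

\subsection{Kummer characters}
We may enlarge $Z$, $p_0$ and the $K_i$ without changing the theorem. So assume that $\sqrt{x_j}\in K_i$ for all $j\neq i$. Let $m=\prod_i|G_i|$, which is even, and assume that $p_0>m$.

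For $j\neq i$, let $\overline k$ be an algebraic closure of $\Q(x_l:l\neq i,j)$. Let $N_{ij}$ be the image in $G_i$ of the absolute Galois group of $\overline k(x_j^{1/m})$. It is a normal subgroup. Put $N_i=\prod_{j\neq i}N_{ij}$. We call an irreducible character of $G_i$ \emph{$j$-Kummer} if its kernel contains $N_{ij}$, and \emph{Kummer} if its kernel contains $N_i$. By convention, every irreducible character of $G_i$ is $i$-Kummer.

After the substitutions $x_j=y_j^m$, the cover with group $G_i/N_i$ is geometrically trivial on the generic line in each coordinate direction. So it is unramified along every divisor of $\A^{r-1}$, and hence geometrically trivial. We enlarge $p_0$ so that this persists modulo all $p>p_0$.

The number of geometric components in a family is constructible. So, enlarging $Z$ and $p_0$, we may also assume the following. On each line over $\Q$ or $\F_p$ which is parallel to the $x_j$-axis and meets $H_i^\circ$, the pull-back of the cover along $x_j=y^m$ has geometric monodromy group exactly $N_{ij}$. For such a line, let $\Sigma$ be the set of non-zero geometric values of $x_j$ at which it leaves $H_i^\circ$. Note that $|\Sigma|\ll1$.

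\begin{lemma}\label{lem:kummer}
Let $\varrho$ be an irreducible representation of $G_i$ with character $\chi$.
\begin{enumerate}
\item If $\chi$ is $j$-Kummer, then $\chi(\Frob_p\x)$, for $\x\in H_i^\circ(\F_p)$, depends on $x_j$ only through its class in $\F_p^\times/\F_p^{\times m}$. If $\chi$ is Kummer, it depends only on the classes of all the $x_j$ with $j\neq i$.
\item Suppose that $\chi$ is not $j$-Kummer, and restrict $\varrho$ to a line as above. Let $\varrho'$ be any Galois representation of the function field of the line that is unramified at $\Sigma$. Then $\varrho\otimes\varrho'$ has no non-zero geometric invariants.
\end{enumerate}
\end{lemma}
\begin{proof}
A geometrically trivial Galois cover of a geometrically connected variety has the same Frobenius class at all rational points. Apply this after replacing the relevant $x_j$ by $x_jy_j^m$. This gives (1).

For (2), let $I$ be the subgroup of the geometric Galois group generated by all inertia groups above $\Sigma$. It acts trivially on $\varrho'$. The quotient of the geometric monodromy group by the image of $I$ defines a tame \'etale cover of $\Gm$ of degree dividing $m$. This cover is trivialised by $x_j=y^m$. So the image of $I$ contains $N_{ij}$. Since $N_{ij}$ is normal and acts non-trivially on the irreducible representation $\varrho$, it has no non-zero invariants there.
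\end{proof}

Write $\one_{C_i}=\sum_\chi c(\chi)\chi$. The sum of the Kummer terms is the average of $\one_{C_i}$ over cosets of $N_i$, so it takes values in $[0,1]$. By Lemma~\ref{lem:kummer}(1),
\begin{equation}\label{eq:kummer}
\sum_{\chi\text{ Kummer}}c(\chi)\chi(\Frob_p\x)=\sum_\xi a_{i,p}(\xi)\prod_{j\neq i}\xi_j(x_j),\qquad|a_{i,p}(\xi)|\leq a_{i,p}(1)\leq1.
\end{equation}
Here $\xi=(\xi_j)_{j\neq i}$ runs over tuples of Dirichlet characters modulo $p$ of order dividing $m$. Let $a_{i,\varepsilon}(p)$ be the coefficient for $\xi_j=(\frac{\cdot}{p})^{\varepsilon_{ij}}$, and let $k_i$ be the algebraic closure of $\Q$ in $K_i$. After enlarging $p_0$,
\begin{equation}\label{eq:frobenian}
a_{i,\varepsilon}(p)=\text{the mean of }\one_{C_i}\psi_{i,\varepsilon}\text{ on }\{g\in G_i:g|_{k_i}=\Frob_p\}.
\end{equation}
Indeed, the two sides differ by $O(p^{-1/2})$, by the Chebotarev theorem over finite fields, and both are rational numbers with bounded denominator. We extend $a_{i,\varepsilon}$ to a completely multiplicative function that vanishes at $p\leq p_0$.

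\subsection{Three character sums}
In the next two lemmas, $\chi$ is an irreducible character of $G_i$ that is not $j$-Kummer. We fix a non-zero integer $s$ and integer values of the coordinates $x_l$ with $l\neq i,j$, all of size $O(B)$. Let $\varphi_p(t)$ be the value of $\chi(\Frob_p\x)$ at $x_i=0$, $x_j=st$. It is taken to be $0$ if this point does not reduce into $H_i^\circ$. We may assume that the line in question meets $H_i^\circ$, and we rescale $\Sigma$ to the coordinate $t$. All coefficients $\alpha,\beta,\gamma,\Phi$ have modulus at most $1$.

\begin{lemma}\label{lem:A}
Let $p\nmid s$ be prime, and let $\Phi_1,\dots,\Phi_k$ have periods $d_1,\dots,d_k$ coprime to $p$. Suppose that $p,Q\geq z$ and $p,d_1,\dots,d_k\leq N/z$. Then, for every interval $J$,
\[
\sum_{\substack{q\sim Q,\ n\sim N\\qn\in J}}\alpha(q)\beta(n)\varphi_p(qn)\prod_{l=1}^k\Phi_l(qn)\ll_kQNz^{-1/2^{k+2}}.
\]
\end{lemma}
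\begin{proof}
Call the sum $S$. We remove $\beta$ by Cauchy's inequality. We then apply van der Corput's inequality $k$ times, using shifts by multiples of $d_l$ to remove $\Phi_l$. This bounds $|S/QN|^{2^{k+1}}$ by a constant times the average of
\[
\frac1N\Big|\sum_{n\in J'}\ \prod_{\omega\in\{0,1\}^k}\mathcal C^{|\omega|}\Big(\varphi_p(q(n+t_\omega))\overline{\varphi_p(q'(n+t_\omega))}\Big)\Big|
\]
over all integers $q,q'\sim Q$ and $|h_1|,\dots,|h_k|\leq z$. Here $t_\omega=\sum_l\omega_ld_lh_l$, the operator $\mathcal C$ is complex conjugation, and $J'$ is an interval of length at most $N$.

Suppose that $p\nmid qq'$ and that every factor other than $\varphi_p(qn)$ is unramified at $q^{-1}\Sigma$. If this fails, then $p\mid qq'$, or $q'/q$ lies in one of $O(1)$ classes modulo $p$, or some $t_\omega$ with $\omega\neq0$ lies in one of $O(1)$ classes determined by $q,q'$. So it fails for a proportion $O(1/z)$ of the parameters.

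For the other parameters, the product is the trace function of a tame representation with finite image. Its dimension and number of singularities are bounded, and it has no geometric invariants by Lemma~\ref{lem:kummer}(2). By Weil's theorem its sum over a full period is $O(\sqrt p)$. Hence the displayed quantity is $O(p^{-1/2}+p/N)=O(z^{-1/2})$.
\end{proof}

For the second sum we use two results. In both, degrees are bounded and implied constants may depend on the bound.
\begin{itemize}
\item[(LOS)] \cite[Def.~1.8, Thm.~1.9]{LOS}. Let $0<\epsilon<1$. Among the Galois number fields $K\neq\Q$ of discriminant at most $D$ in absolute value, all but $O_\epsilon(D^{2\epsilon})$ have the following property. For every faithful irreducible character $\chi$ of $\Gal(K/\Q)$ and every $P\geq(\log D)^{2+[K:\Q]/2\epsilon}$, we have $\sum_{p\leq P}\chi(\Frob_p)\ll P\exp(-c_\epsilon\sqrt{\log P})$, where $c_\epsilon>0$.
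\item[(W)] \cite{Wal}. Let $F\in\Z[t,Y]$ be irreducible, of positive degree in $Y$, with coefficients bounded by $D\geq3$. Then $F(n,Y)$ is reducible over $\Q$ for $O((\log D)^{19}N^{1/2}(\log N)^5)$ integers $|n|\leq N$.
\end{itemize}

\begin{lemma}\label{lem:B}
Let $B^{\eta/2}\leq P,N\leq2B$ and $\frac12\exp(L^{1/4})\leq Q\leq B$. Then
\[
\sum_{\substack{p\sim P\\ \mathrm{prime}}}\ \sum_{q\sim Q}\ \sum_{n\sim N}\alpha(p,q)\beta(p,n)\gamma(q,n)\varphi_p(qn)\ll PQN\exp(-L^{1/5}).
\]
\end{lemma}
\begin{proof}
Call the sum $S$. Three applications of Cauchy's inequality bound $|S/PQN|^8$ by a constant times the average of
\begin{equation}\label{eq:boxnorm}
\Big|\frac1P\sum_{p\sim P}\varphi_p(qn)\overline{\varphi_p(q'n)}\,\overline{\varphi_p(qn')}\varphi_p(q'n')\Big|^2
\end{equation}
over all integers $q,q'\sim Q$ and $n,n'\sim N$. Fix $q,q',n'$ such that $q^{-1}\Sigma$ and $q'^{-1}\Sigma$ are disjoint and do not contain $n'$. This discards a proportion $O(1/Q+1/N)$ of the parameters. By Lemma~\ref{lem:kummer}(2), the Galois representation
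\[
\Theta=\varrho(qt)\otimes\overline\varrho(q't)\otimes\overline\varrho(qn')\otimes\varrho(q'n')
\]
of $\Q(t)$ has no geometric invariants. Let $\mathcal E/\Q(t)$ be the compositum of the four corresponding pull-backs and specialisations of $K_i$. For all but $O(1)$ values of $n$, specialising at $t=n$ gives an Artin representation $\Theta_n$. Its field has bounded degree and discriminant at most $B^{O(1)}$. Its trace at $p$ is the summand in \eqref{eq:boxnorm} for all but $O(1)$ primes $p\sim P$.

Let $\mathcal K$ consist of $\Q$ and the exceptional fields in (LOS) for these bounds on the degree and discriminant. Taking $\epsilon$ small, we have $|\mathcal K|\ll B^{\eta/10}$. For $K\in\mathcal K$, the Galois extension $\mathcal EK/\Q(t)$ is generated by a root of an irreducible $F\in\Z[t,Y]$, monic in $Y$, of bounded degree and with coefficients at most $B^{O(1)}$. To see this, take a linear combination with bounded coefficients of integral generators of the five fields involved.

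Suppose that $F(n,Y)$ is irreducible. Then the decomposition group at $t=n$ is all of $\Gal(\mathcal EK/\Q(t))$. So the image of $\Gal(\overline\Q/K)$ contains the geometric Galois group, and it fixes no non-zero vector of $\Theta_n$. Thus no constituent of $\Theta_n$ factors through $\Gal(K/\Q)$.

By (W), this holds for all $K\in\mathcal K$ at once, for all but $O(NB^{-\eta/10})$ values of $n$. For such $n$, each irreducible constituent of $\Theta_n$ is a faithful representation of the Galois group of a field outside $\mathcal K$. By (LOS), the quantity \eqref{eq:boxnorm} is then $O(\exp(-c\sqrt L))$ for some $c>0$.
\end{proof}

The third sum is of a familiar kind. We follow \cite[\S21]{FI}, taking care that no power of the modulus $M$ is lost.

\begin{lemma}\label{lem:C}
Let $m_1,m_2$ divide $m$, and exclude the case $m_1=m_2\leq2$. Let $M\leq L^{O(1)}$ be a multiple of $m$ with no prime factor exceeding $z$, and let $\Phi$ be $M$-periodic in both variables. Suppose that $\min(P,Q)\geq z/2$ and $\max(P,Q)\geq\frac12\exp(L^{1/4})$. Then
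\[
\sum_{(p,\xi)}\sum_{(q,\xi')}\alpha(p,\xi)\beta(q,\xi')\Phi(p,q)\xi(q)\xi'(p)\ll PQ(L/z)^{1/2}.
\]
Here $p\sim P$ and $q\sim Q$ are primes exceeding $z$, and the characters $\xi\bmod p$ and $\xi'\bmod q$ have exact orders $m_1$ and $m_2$.
\end{lemma}
\begin{proof}
By symmetry assume that $P\geq Q$. The pairs $(p,\xi)$ correspond to the primes $\mathfrak p$ of degree one in $\Q(\mu_{m_1})$, through $\xi=(\cdot/\mathfrak p)_{m_1}$. Thus $\xi(q)\xi'(p)=\vartheta(\mathfrak p)$ for the Hecke character $\vartheta(\mathfrak a)=(q/\mathfrak a)_{m_1}\xi'(\mathrm N\mathfrak a)$, which is unramified outside $mq$.

We claim that $\vartheta$ ramifies at some prime above $q$. If $m_1\leq2$, its component at $q$ is $(\frac{\cdot}{q})^{m_1-1}\xi'$, which is non-trivial. If $m_1\geq3$, then $\vartheta(\mathfrak a)/\vartheta(\overline{\mathfrak a})=(q/\mathfrak a)_{m_1}^2$ ramifies above $q$. This proves the claim.

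Let $\vartheta,\vartheta'$ belong to primes $q,q'$. If $q\neq q'$, then $\vartheta\overline{\vartheta'}\cdot(\psi\circ\mathrm N)$ is non-principal for every $\psi\bmod M$. By Landau's bound for sums of Hecke characters, there are $C,c>0$ such that, for $u$ coprime to $M$,
\[
\sum_{\substack{\mathrm N\mathfrak a\leq Y\\ \mathrm N\mathfrak a\equiv u\bmod M}}\vartheta\overline{\vartheta'}(\mathfrak a)\ll\frac{\one_{q=q'}Y}{\phi(M)}+(QM)^CY^{1-c}.
\]
Split our sum $S$ according to the class $u$ of $p$ modulo $M$. Apply H\"older's inequality with exponent $k$ to the sum over $(q,\xi')$. The $k$-th power of the inner sum is supported on $O((P/M)^k)$ ideals, of norm at most $(2P)^k$ and congruent to $u^k$. Cauchy's inequality over these ideals and the last display give
\[
\Big|\frac S{PQ}\Big|^{2k}\ll_k\frac{M^k}{\phi(M)Q}+M^k(QM)^CP^{-kc}.
\]
If $Q\leq P^{c/2C}$ we take $k=1$. Otherwise we take $k=\lceil2C/c\rceil$, and both terms are smaller than any power of $1/L$.
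\end{proof}

\subsection{Detector functions}\label{sec:detector}
Say that $\x$ is \emph{obstructed} at $p>p_0$ if it is regular and $w_p(\x)=0$. This is a condition modulo $p^2$, of density
\[
\nu_p=\frac1p\sum_i(1-a_{i,0}(p))+O(p^{-3/2}).
\]
The function $a_{i,0}$ has mean $\delta_i$ on the primes. The irregular points of $\Z_p^r$ have measure $O(p^{-2})$. If $b\in\br$ and $\x$ is regular and unobstructed, then $e_p(b,\x)=1$. So the Euler factors of $\mathfrak c(\sigma)$ equal $(1-1/p)^{-\Delta}(1-\nu_p+O(p^{-2}))$, and their product converges.

We need two sieve bounds. First, let $d\leq z^2$ be $1$ or a prime power. The upper bound sieve gives
\begin{equation}\label{eq:sieve}
\#\{\x\in\mathcal X\cap\Z^r:\x\equiv\mathbf u\bmod d,\ \x\text{ nowhere obstructed}\}\ll Vd^{-r}L^{-\Delta}.
\end{equation}
Second, call $\x$ \emph{clean} if it is regular at all $p>z$. By the geometric sieve for lopsided boxes \cite[Lem.~2.1]{BHB}, there are $O(VL/z+VL/\min_i B_i)$ points of $\mathcal X$ that reduce into $Z$ modulo some $p>z$. Square factors are bounded trivially. Hence
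\begin{equation}\label{eq:clean}
\#\{\x\in\mathcal X\cap\Z^r:\x\text{ not clean}\}\ll VL/z.
\end{equation}

Fix large constants $y$ and $\lambda$. We let them tend to infinity after $B$. We make three reductions.

\emph{Step 1.} For $p>y$, let $w_p^*(\x)=1$ if $p\nmid x_1\cdots x_r$. Otherwise let $w_p^*(\x)$ be $w_p(\x)$ if $\x$ is regular, and $0$ if not. For $p\leq y$, obtain $w_p^*$ from $w_p$ by setting it equal to zero on an open and closed set of measure at most $y^{-2}$. We choose this set to contain the coordinate hyperplanes and the discontinuities of $w_p$. Then $w_p^*$ is periodic and the $v_p(x_i)$ are bounded on its support. By \eqref{eq:sieve} and \eqref{eq:clean}, replacing each $w_p$ by $w_p^*$ changes our sum by $O(VL^{-\Delta}/y)$. It changes $\mathfrak c(\sigma)$ by $O(1/y)$.

\emph{Step 2.} Write $x_i=\sigma_is_in_i$, where $s_i$ is composed of primes $p\leq z$ and $n_i$ of primes $p>z$. By \eqref{eq:sieve} with $d=p$, we have $\sum_\x\log(s_1\cdots s_r)\prod_pw_p^*(\x)\ll VL^{-\Delta}\log z$ for large $B$. So we may assume that $s_1\cdots s_r\leq z^\lambda$, at a cost of $O(VL^{-\Delta}/\lambda)$.

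For fixed $\s$, the function $\Phi_\s(\n)=\prod_{p\leq z}w_p^*(\x)$ depends only on $\n$ modulo
\[
M=Ws_1\cdots s_r\leq L^{O(1)}.
\]
Here $W$ is a fixed power of $\prod_{p\leq y}p$. We take it divisible by $8m$ and by the conductors of all linear characters of the groups $\Gal(k_i/\Q)$.

\emph{Step 3.} Put
\[
I_1=(\exp(L^{1/4}),\exp(L^{1/3})],\qquad E=\exp(L^{1/2}),\qquad I_2=(E^2,\exp(L^{2/3})].
\]
Call $\x$ \emph{typical} if each $n_i$ has a prime factor in $I_1$, a prime factor in $I_2$, and $\omega(n_i)\leq(2r+4)\log L$. The last condition fails for $O(VL^{-r-1})$ points, since $2^{\omega(x_i)}$ has mean $O(L)$. If $x_i$ has no prime factor in $I_1$, or none in $I_2$, the sieve \eqref{eq:sieve} gains a factor $L^{-\delta_i/12}$. So we may assume that $\x$ is typical.

It remains to evaluate
\begin{equation}\label{eq:S}
\sum_{s_1\cdots s_r\leq z^\lambda}\ \sum_{\substack{\n:\ \x\in\mathcal X\\ \text{clean, typical}}}\Phi_\s(\n)\prod_{i=1}^r\prod_{p\mid n_i}\sum_{\chi}c(\chi)\chi(\Frob_p\x).
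\end{equation}
Expanding the product attaches to each prime $p\mid n_i$ a \emph{label} $\chi_p$, which is an irreducible character of $G_i$. Note that $\chi_p(\Frob_p\x)$ depends only on $p$ and the coordinates other than $x_i$.

From now on, $C$ and $c$ are positive constants that depend only on the system and $\eta$, and not on $A$, $y$ or $\lambda$. They may change from line to line. A quantity is \emph{negligible} if it is $O(VL^Cz^{-c})$. We choose $A$ so large that the negligible quantities below are $o(VL^{-\Delta})$. We shall use two remarks without further comment.
\begin{itemize}
\item The labellings of a typical point have total weight $O(L^C)$. By \eqref{eq:clean}, we may add or remove terms of this size at points that are not clean. In particular, we may ignore coprimality conditions when factoring the $n_i$.
\item Call a condition \emph{simple} if it is a Boolean combination of $O(1)$ conditions of the form ``$(p,\chi_p)$ lies in a given set for all $p\mid n_i$''. Its indicator function is a linear combination of $O(1)$ products $\prod_i\prod_{p\mid n_i}g_i(p,\chi_p)$, with $g_i\in\{0,1\}$. The conditions involving $I_1$ and $I_2$ are simple.
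\end{itemize}

\subsection{The error term: non-Kummer labels}
For each $j$, consider the simple condition
\begin{itemize}
\item[$(\mathrm A_j)$] some label is not $j$-Kummer, and every prime with such a label is at most $B_j/E$.
\end{itemize}
We shall factor $n_j$ by Ramar\'e's identity. For square-free $n_j$ with a prime factor in $I_1$, it reads
\begin{equation}\label{eq:ramare}
1=\sum_{\substack{n_j=qn\\q\in I_1\text{ prime}}}\frac1{1+\#\{p\in I_1:p\mid n\}}.
\end{equation}

\begin{lemma}\label{lem:small}
The terms of \eqref{eq:S} that satisfy some $(\mathrm A_j)$ make a negligible contribution.
\end{lemma}
\begin{proof}
Let $j$ be the least such index; this is a simple condition. Fix $\s$, and fix the $n_i$ with $i\neq j$ together with their labels. Expand the simple conditions and sum over the labels of $n_j$. The primes dividing $n_j$ then contribute a multiplicative function of $n_j$.

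By Lemma~\ref{lem:kummer}(1), each fixed prime with a $j$-Kummer label contributes a combination of at most $m$ Dirichlet characters in $n_j$, with bounded coefficients. Expanding these gives $O(L^C)$ multiplicative functions.

Choose one prime $p$ whose label is not $j$-Kummer. Group the other such primes into products, each at most $B_j/E$, and with all but one exceeding $(B_j/E)^{1/2}$. There are $O(1/\eta)$ groups. Each contributes a periodic function of $n_j$, as does $\Phi_\s$.

Now insert \eqref{eq:ramare}, and divide the ranges of $q$ and $n$ dyadically. The bound on $\omega(n_j)$ becomes a condition on $n$. We have $N\gg B_jz^{-\lambda}\exp(-L^{1/3})$, so $p$ and all the periods are at most $N/z$. By Lemma~\ref{lem:A}, the sum over $n_j$ is $O(B_js_j^{-1}L^Cz^{-c})$. Summing over the fixed data gives the result.
\end{proof}

\begin{lemma}\label{lem:large}
The terms of \eqref{eq:S} that have a non-Kummer label but satisfy no $(\mathrm A_j)$ make a negligible contribution.
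\end{lemma}
\begin{proof}
Let $p$ be the largest prime with a non-Kummer label $\chi$, and say $p\mid n_i$. Choose $j\neq i$, depending only on $\chi$, such that $\chi$ is not $j$-Kummer. Since $(\mathrm A_j)$ fails, we have $p>B_j/E$. Since $n_i$ also has a prime factor in $I_2$, we have $p\leq B_i/E$. So every prime with a non-Kummer label is at most $B_i/E$. As $(\mathrm A_i)$ fails, it follows that \emph{every label is $i$-Kummer}.

Fix $\s$, $i$ and $\chi$. Fix $n_i/p$ and the $n_l$ with $l\neq i,j$, together with their labels. Also fix the class of $p$ modulo $M$, and its class in $\F_\ell^\times/\F_\ell^{\times m}$ for each prime $\ell$ dividing one of these $n_l$. There are $O(ML^C)$ choices of classes. Write $n_j=qn$ by \eqref{eq:ramare}.

By Lemma~\ref{lem:kummer}(1), the function $\Phi_\s$ and the factors at all the fixed primes now depend only on $qn$. The factor at $q$ depends only on $(p,q)$. The factors at the primes dividing $n$ depend only on $(p,n)$. The maximality of $p$, typicality, the condition $\x\in\mathcal X$ and the expanded simple conditions separate in the same way.

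After summing over the labels of $q$ and $n$, we obtain sums as in Lemma~\ref{lem:B}, with coefficients $O(L^C)$. The total is $O(VL^{O(1)}\exp(-L^{1/5}))$.
\end{proof}

\subsection{The error term: linked primes}
Only Kummer labels remain. We recombine them and expand again by \eqref{eq:kummer}. A prime $p\mid n_i$ now has a label $\xi_p=(\xi_{p,j})_{j\neq i}$, and contributes $a_{i,p}(\xi_p)\prod_j\xi_{p,j}(x_j)$. For $i\neq j$, call $p\mid n_i$ and $q\mid n_j$ \emph{unlinked} if $\xi_{p,j}$ and $\xi_{q,i}$ have the same order and this order is at most $2$. Otherwise call them \emph{linked}.

\begin{lemma}\label{lem:linked}
The terms that have a linked pair make a negligible contribution.
\end{lemma}
\begin{proof}
Let $p\mid n_i$ and $q\mid n_j$ be linked. Choose primes $p'\mid n_i$ and $q'\mid n_j$ in $I_1$. Then one of $(p,q')$, $(p',q')$ and $(p',q)$ is linked. So the number $\nu$ of linked pairs with a member in $I_1$ is positive. We sum over these pairs $(p,q)$ with weight $1/\nu$.

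Fix $\s$, $i$, $j$, and all the other primes together with their labels. Fix also the orders of all components of $\xi_p$ and $\xi_q$, and which of $I_1,I_2$ contain $p$ and $q$. These data determine $\nu$ and whether $\x$ is typical. Since Dirichlet characters are multiplicative, the remaining sum has the shape treated in Lemma~\ref{lem:C}. Summing its bound over the fixed data gives $O(VL^Cz^{-1/2})$.
\end{proof}

\subsection{The main term}
Suppose that no pair is linked. Since every $n_i$ exceeds $1$, there is a unique $\varepsilon$ as in \eqref{eq:b} such that $\xi_{p,j}=(\frac{\cdot}{p})^{\varepsilon_{ij}}$ for all $p\mid n_i$. For clean $\x$, the product of all these symbols is $\prod_{p>z}e_p(b_\varepsilon,\x)$. By Hilbert reciprocity this equals $\prod_{v\leq z}e_v(b_\varepsilon,\x)$, where the range $v\leq z$ includes $v=\infty$. So, up to a negligible error, \eqref{eq:S} equals
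\begin{equation}\label{eq:main}
\sum_\varepsilon\sum_\s\sum_\n\Psi_{\s,\varepsilon}(\n)\prod_ia_{i,\varepsilon}(n_i),\qquad\Psi_{\s,\varepsilon}(\n)=\Phi_\s(\n)\prod_{v\leq z}e_v(b_\varepsilon,\x).
\end{equation}
The function $\Psi_{\s,\varepsilon}$ depends only on $\n\bmod M$.

We may drop cleanness and the bounds on $\omega(n_i)$ as before. To drop the conditions involving $I_1$ and $I_2$, we use $|a_{i,\varepsilon}|\leq a_{i,0}$ and the standard bound
\[
\sum_{n\leq Y}g(n)\ll\frac Y{\log Y}\exp\Big(\sum_{p\leq Y}\frac{g(p)}p\Big)
\]
for multiplicative $0\leq g\leq1$. The error is $O(VL^{-\Delta-c}(\log z)^r)$. Put $\Pi=\prod_{p\leq z}(1-1/p)$.

\begin{lemma}\label{lem:SD}
Let $\chi$ be a character modulo $M$, and let $B^{\eta/2}\leq Y\leq B$. Let $S$ be the sum of $a_{i,\varepsilon}(n)\chi(n)$ over the $n\in(Y,\theta Y]$ with no prime factor $p\leq z$. If $\chi$ does not come from a character of $\Gal(k_i/\Q)$, then $S\ll YL^{-A'}$ for every fixed $A'$. Otherwise
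\[
S=(\theta-1)Y(\log Y)^{\delta_i-1}\Pi^{\delta_i}\Big(\frac{\iota}{\Gamma(\delta_i)}+o(1)\Big),
\]
where $\iota=1$ if $\psi_{i,\varepsilon}\chi$ is trivial on $C_i$, and $\iota=0$ if not.
\end{lemma}
\begin{proof}
Put $g=a_{i,\varepsilon}\chi$. In the first case, \eqref{eq:frobenian} shows that $g$ has mean zero on the primes. The integers with no prime factor above $\exp(L^{1/4})$ may be discarded. For the others, we sum over the largest prime factor. The bound then follows from Artin induction and the Siegel--Walfisz theorem over the subfields of $k_i$ \cite{Gol}.

In the second case we may take $\chi$ primitive, so that $g$ lies in a fixed finite set. By \eqref{eq:frobenian}, the mean $\mu$ of $g$ on the primes is the mean of $\one_{C_i}\psi_{i,\varepsilon}\chi$ on $G_i$. Thus $\mu=\delta_i$ if $\iota=1$, and $\operatorname{Re}\mu<\delta_i$ otherwise. The Selberg--Delange method \cite[Ch.~II.5]{Ten} gives
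\[
\sum_{n\leq Y}g(n)=\frac{Y(\log Y)^{\mu-1}}{\Gamma(\mu)}\prod_p\frac{(1-1/p)^\mu}{1-g(p)/p}+O(Y(\log Y)^{\operatorname{Re}\mu-2}).
\]
We remove the primes $p\leq z$ by M\"obius inversion. Divisors exceeding $\exp((\log L)^3)$ may be discarded by Rankin's trick. The main term is then multiplied by $\prod_{p\leq z}(1-g(p)/p)$, and the error is $O(YL^{\operatorname{Re}\mu-2}(\log L)^{O(1)})$. The resulting Euler product is $(1+o(1))\Pi^\mu$.
\end{proof}

\subsection{Final steps in the proof of Theorem~\ref{thm:box}}
Expand $\Psi_{\s,\varepsilon}$ in the characters $\prod_i\chi_i(n_i)$ of $((\Z/M\Z)^\times)^r$, and apply Lemma~\ref{lem:SD}. A main term occurs exactly when the class $b$ in \eqref{eq:b} lies in $\br$.

Reciprocity gives $\overline{\chi_i}(n_i)=\prod_{v\leq z}e_v((x_i,\chi_i),\x)$. So the corresponding Fourier coefficient is the mean of
\[
e_\infty(b,\sigma)\prod_{p\leq z}w_p^*(\x)e_p(b,\x)
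\]
over the set of $\x\in\prod_{p\leq z}\Z_p^r$ with $v_p(x_i)=v_p(s_i)$ for all $p$ and $i$. This set has measure $\Pi^r/s_1\cdots s_r$. Hence \eqref{eq:main} is $V\prod_i(\log B_i)^{\delta_i-1}\Gamma(\delta_i)^{-1}$ times
\[
\sum_{b\in\br}e_\infty(b,\sigma)\,\Pi^{-\Delta}\int_{s_1\cdots s_r\leq z^\lambda}\ \prod_{p\leq z}w_p^*(\x)e_p(b,\x)\dd\x+o(1).
\]
To sum the error terms, we used that each Fourier coefficient is at most the mean of $\Phi_\s$, and that $\Pi^{-\Delta}\prod_{p\leq z}\int w_p^*\ll1$. As in Step~2, removing the restriction on $\s$ costs $O(1/\lambda)$. The last display is therefore $\mathfrak c(\sigma)+O(1/y+1/\lambda)+o(1)$. This proves the asymptotic formula.

For positivity, truncate the Euler products in $\mathfrak c(\sigma)$ at $z$. By orthogonality, the result is $|\br|\Pi^{-\Delta}$ times the measure of the set where $\prod_{p\leq z}w_p=1$ and $\prod_{v\leq z}e_v(b,\cdot)=1$ for all $b\in\br$. Take $y>\max(p_0,|x_1^0\cdots x_r^0|)$. By reciprocity at $\x^0$, this set contains all points that are close to $\x^0$ at $p\leq y$ and are regular and unobstructed at $p>y$. These have measure $\gg\Pi^\Delta$. \qed

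\section{Toric varieties}\label{sec:toric}

\subsection{The universal torsor}
Let $X$ and $f$ be as in Theorem~\ref{thm:main}. Let $T$ be the dense torus and $D_1,\dots,D_r$ the boundary divisors. We recall some facts from \cite{Sal}.

The map $v\mapsto(\langle D_i,v\rangle)_i$ gives an exact sequence
\[
0\to(\Pic X)^\vee\to\Z^r\xrightarrow{\ u\ }X_*(T)\to0.
\]
The dual effective cone is given by $v_i\geq0$, and $\langle-K_X,v\rangle=\sum_iv_i$. There is a torsor $\pi:\mathcal T\to X$ under $\NS\cong\Gm^\rho$, where $\mathcal T\subset\A^r_\Z$ is open with complement of codimension at least $2$. The map $\mathcal T(\Z)\to X(\Q)$ is $2^\rho$-to-one, and $\pi^{-1}(T)=\Gm^r\cong\NS\times T$. For real $\x$ we write $\ell_i=\log|x_i|$ and $u=u(\ell)$. Thus $u=\log|\pi(\x)|$.

Let $\mathsf s$ be the anticanonical section dual to the invariant form $\mathrm d^\times t$ on $T$. Put $g_\infty=\|\mathsf s\|_\infty$. Since $\mathsf s$ vanishes on the whole boundary, $g_\infty\ll e^{-c|u|}$ for some $c>0$. Define $g_p$ by $\|\mathsf s(\pi\x)\|_p=g_p(\pi\x)|x_1\cdots x_r|_p$ for $\x\in\mathcal T(\Z_p)$. It is continuous and positive on $X(\Q_p)$, and equals $1$ for almost all $p$. We have
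\begin{equation}\label{eq:height}
H(\pi\x)=\frac{|x_1\cdots x_r|}{\prod_vg_v(\pi\x)},\qquad\mathrm d\tau_\infty=g_\infty\,\mathrm d^\times t,\qquad\mathrm d\tau_p=\Big(1-\frac1p\Big)^{-\rho}g_p\,\pi_*(\mathrm d\x|_{\mathcal T(\Z_p)}).
\end{equation}

Let $w_p$ be the indicator function of the $\x\in\mathcal T(\Z_p)$ with $\pi(\x)\in f(Y(\Q_p))$. Let $K_i=K_{D_i}\Q(H_i)$. The extension $\Q(H_i)/\Q(D_i)$ is purely transcendental, so $G_i=G_{D_i}$. Put $C_i=C_{D_i}$.

\begin{lemma}\label{lem:system}
These data form a system of local conditions, with $Z$ stable under $\NS$.
\end{lemma}
\begin{proof}
The function $w_p$ is locally constant wherever the fibre is smooth. Let $p$ be large. If the fibre modulo $p$ is split, then the Lang--Weil estimates and Hensel's lemma give a $\Q_p$-point. Conversely, suppose that the fibre modulo $p$ is not split, and that the point meets a fixed reduced divisor containing the degenerate locus transversally, outside a fixed subset of codimension $2$. Then the fibre has no $\Q_p$-point, by \cite[Thm.~2.8]{LS}.

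Outside codimension $2$, the fibre over an $\F_p$-point of a divisor $D$ is split exactly when its Frobenius class lies in $C_D$. Finally, $C_D=G_D$ unless $D$ is one of the $D_i$.
\end{proof}

\begin{lemma}\label{lem:brauer}
Pull-back embeds $\Sub(X,f)/\Br\Q$ in $\br$. If $b\in\br$ is not in the image, then there is a prime $p$ such that $\int F(\x)e_p(b,\x)\dd\x=0$ for every bounded measurable $\NS(\Z_p)$-invariant function $F$ on $\Z_p^r$.
\end{lemma}
\begin{proof}
Subordinate classes are unramified on $T$, and we normalise them to vanish at $1$. Pull-back is injective on $\Br T$, since $\pi$ has a section over $T$. It is also injective on characters of $\Q(D_i)$. This gives the first claim. It also shows that a class in $\br$ lies in the image as soon as it comes from $T$.

Let $b\in\br$. Its residues come from the $D_i$. So the class $b(g\x)-b(\x)$ on $\NS\times\Gm^r$ is unramified along each $\NS\times H_i$. By purity it equals $\beta(g)$ for some $\beta\in\Br(\NS\times\A^r)=\Br\NS$, with $\beta(1)=0$. If $\beta=0$, then $b$ comes from $T$.

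Otherwise write $\beta$ in the form \eqref{eq:b}. If some character $\chi_k$ is non-trivial, choose $p$ at which it ramifies, and vary only $g_k\in\Z_p^\times$. If not, some symbol $(g_k,g_l)$ occurs. We then take $p=2$ and $g_k=g_l=-1$, with the other coordinates equal to $1$. In both cases we find $g\in\NS(\Z_p)$ with $e_p(\beta,g)\neq1$. The substitution $\x\mapsto g\x$ shows that the integral vanishes.
\end{proof}

\subsection{The interior of the cone}
Let $\alpha_\eta$ be the part of the integral \eqref{eq:alpha} where all $v_i\geq\eta$. Let $\tau_R$ be \eqref{eq:tau} with the real integral restricted to $|u|\leq R$. Then $\alpha_\eta\to\alpha(X,f)$ as $\eta\to0$, and $\tau_R\to\tau(X,f)$ as $R\to\infty$.

\begin{proposition}\label{prop:interior}
Let $\Omega$ be any thin set, and fix $R>0$ and a small $\eta>0$. The points with $|u|\leq R$ and all $|x_i|\geq B^\eta$ contribute $(\alpha_\eta\tau_R+o(1))BL^{\rho-1-\Delta}$ to $N_\Omega(B)$.
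\end{proposition}
\begin{proof}
The set $\pi^{-1}(\Omega)$ is thin. By the large sieve \cite[Ch.~13]{Ser97}, a thin set has density $O(B^{-\eta/3})$ in any cube of side $\gg B^\eta$. So we may ignore $\Omega$.

We approximate the finitely many $g_p\neq1$ from above and below by locally constant functions, and split each $w_p$ according to their values. In this way we may assume that $\prod_pg_p$ is a constant $g$. The new $w_p$ are still invariant under $\NS(\Z_p)$, and still form a system of local conditions.

We must now count over the region where $|u|\leq R$, $\ell_i\geq\eta L$, $\pi(\x)\in f(Y(\R))$ and $e^{\sum\ell_i}\leq Bgg_\infty$. Cover it by boxes of ratio $\theta$ and apply Theorem~\ref{thm:box}. The set $f(Y(\R))$ is semi-algebraic and $g_\infty$ is continuous. So the boxes that meet the boundary contribute a proportion which tends to $0$ as $B\to\infty$ and then $\theta\to1$. Hence, up to $o(BL^{\rho-1-\Delta})$, the count is
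\[
2^{-\rho}\sum_\sigma\mathfrak c(\sigma)\int e^{\sum\ell_i}\prod_i\frac{\ell_i^{\delta_i-1}}{\Gamma(\delta_i)}\dd\ell.
\]
For fixed $t=\pi(\x)$ we have $\ell=v+O(1)$, with $v\in(\Pic X)^\vee_\R$. The integral over $v$ is $(\alpha_\eta+o(1))Bgg_\infty(t)L^{\rho-1-\Delta}$. There are $2^\rho$ choices of $\sigma$ above each $t$. The result follows from Lemma~\ref{lem:brauer}, \eqref{eq:height} and \eqref{eq:tau}.
\end{proof}

\subsection{An upper bound in all boxes}
Near the boundary of the cone, the coordinates have very different sizes. This is where the thin set is needed.

\begin{proposition}\label{prop:upper}
There is a thin set $\Omega_0\subset X(\Q)$, containing the boundary, such that for all $B_1,\dots,B_r\geq2$ we have
\[
\#\{\x\in\mathcal T(\Z):|x_i|\leq B_i,\ \pi(\x)\notin\Omega_0,\ w_p(\x)=1\ \forall p\}\ll\prod_iB_i(\log B_i)^{\delta_i-1}.
\]
\end{proposition}
\begin{proof}
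\emph{Step 1: the thin set.} For $J\subset\{1,\dots,r\}$ and $i\notin J$, let $K_{i,J}$ be the algebraic closure of $\Q(\x_J)$ in $K_i$. Let $\delta_{i,J}$ be the class function on $\Gal(K_{i,J}/\Q(\x_J))$ obtained by averaging $\one_{C_i}$ over fibres. Its mean is $\delta_i$.

By the Chebotarev theorem over finite fields, there is a non-zero $R_J\in\Z[\x_J]$ with the following property. Suppose that $p\nmid R_J(\x_J)$. Among the points of $H_i(\F_p)$ with given $\x_J$, the proportion that lie in $H_i^\circ$ and have Frobenius class outside $C_i$ is
\begin{equation}\label{eq:slice}
1-\delta_{i,J}(\Frob_p\x_J)+O(p^{-1/2}).
\end{equation}
Let $\mathcal G$ be a finite set of square-free integer polynomials whose square roots generate the quadratic subextensions of the $K_{i,J}/\Q(\x_J)$. Our covers come from $X$, so $\NS$ acts on them, and \eqref{eq:slice} is preserved by this action. We may therefore take $R_J$ and the $g\in\mathcal G$ to be homogeneous for the grading by $\Pic X$.

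Let $\Omega'$ be the set of $\x\in(\Q^\times)^r$ at which one of the following occurs:
\begin{itemize}
\item some $R_J$ vanishes;
\item the discriminant or leading coefficient of some $g\in\mathcal G$, with respect to one of its variables, vanishes;
\item some $K_{i,J}$ does not specialise to a field with the same Galois group.
\end{itemize}
This set is thin and stable under $\NS(\Q)$. So it equals $\NS(\Q)\times\pi(\Omega')$, and $\pi(\Omega')$ is thin by Hilbert's irreducibility theorem. Let $\Omega_0$ be the union of $\pi(\Omega')$ and the boundary.

\emph{Step 2: layers of primes.} Assume that $B_1\geq\dots\geq B_r\geq B_{r+1}:=2$ and $p_0>2r$. For a small constant $\gamma>0$, let $\mathscr P_k$ be the set of primes $p>p_0$ in $(B_{k+1}^\gamma,B_k^\gamma]$. At $p\in\mathscr P_k$ we sift out the obstructed $\x$ with $p\mid x_1\cdots x_k$. For fixed $\x_{>k}=(x_{k+1},\dots,x_r)$, let $\nu_p(\x_{>k})\leq r/p$ be their density. Put
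\[
U_k(\x_{>k})=\prod_{p\in\mathscr P_k}(1-\nu_p(\x_{>k})),\qquad\Lambda_k=\prod_{i\leq k}\Big(\frac{\log B_k}{\log B_{k+1}}\Big)^{\delta_i-1}.
\]
Note that $\prod_k\Lambda_k\asymp\prod_i(\log B_i)^{\delta_i-1}$.

Let $\x\notin\Omega'$ and $J=\{k+1,\dots,r\}$. Only $O(1)$ primes in $\mathscr P_k$ divide $R_J(\x_J)$. Each specialised field $K=K_{i,J}(\x_J)$ has bounded degree and absolute discriminant $D\leq B_{k+1}^{O(1)}$. By Thorner and Zaman \cite[Thm.~1.1]{TZ}, for $P\geq D^{O(1)}$ the number of primes $p\leq P$ with Frobenius class $\mathcal C$ is
\[
\frac{|\mathcal C|}{[K:\Q]}\big(\mathrm{Li}(P)\pm\mathrm{Li}(P^\beta)\big)\Big(1+O\big(e^{-c\log P/\log2D}+e^{-c\sqrt{\log P}}\big)\Big).
\]
The term with $\beta$ occurs only if $\zeta_K$ has an exceptional zero $\beta$. By Stark \cite{Sta}, such a zero belongs to a quadratic subfield, and so to some $\Q(\sqrt{g(\x)})$. Now \eqref{eq:slice} and partial summation give
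\begin{equation}\label{eq:Uk}
U_k\ll\Lambda_k\prod_\beta\Big(1+\frac1{(1-\beta)\log B_{k+1}}\Big)^{O(1)}.
\end{equation}

\emph{Step 3: exceptional zeros.} Suppose that $x_j$ is the first variable occurring in $g$. Then $\Q(\sqrt{g(\x)})$ has conductor at most $B_j^{O(1)}$. By the Landau--Page theorem, at most one quadratic field $\Q(\sqrt{d_j})$ of such a conductor has a real zero above $1-c/\log B_j$. Let $\mathscr E_j$ be the set of $\x_{\geq j}$ in our box for which $d_jg(\x)$ is a square, for some such $g$ with non-zero discriminant and leading coefficient in $x_j$. By (W), the set $\mathscr E_j$ has density $O(B_j^{-1/3})$.

Classify the points $\x\notin\Omega'$ by the least $j$ with $\x_{\geq j}\in\mathscr E_j$, taking $j=r+1$ if there is none. Consider a zero $\beta$ in \eqref{eq:Uk}. If its polynomial $g$ is constant, it contributes $O(1)$. Otherwise let $x_l$ be the first variable of $g$, so that $l>k$. Either $1-\beta\gg1/\log B_l$, or else $l\geq j$ and $1-\beta\gg_\epsilon B_j^{-\epsilon}$ by Siegel's theorem. Hence
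\begin{equation}\label{eq:good}
U_k(\x_{>k})\leq CB_j^{1/10r}\Lambda_k
\end{equation}
for a constant $C$.

\emph{Step 4: the sieve.} Fix $j$. For $k<j$, let $\Theta_k(\x)\geq0$ be the upper bound sieve weight for the primes in $\mathscr P_k$ given by the fundamental lemma \cite[\S6.4]{IK}. It has level $B_k^{O(\gamma)}$. Its coefficients are bounded by $1$ and do not depend on $\x$. For fixed $\x_{>k}$, its mean over a period is $O(U_k(\x_{>k}))$. The points of class $j$ number at most
\[
\sum_{\x}\one_{\mathscr E_j}(\x_{\geq j})\prod_{k<j}\Theta_k(\x)\,\one(\x_{>k}\text{ satisfies \eqref{eq:good}}).
\]
Take $k=1,\dots,j-1$ in turn. Fix $\x_{>k}$ and sum over $x_1,\dots,x_k$. The indicator functions still present are constant in this sum. The moduli in $\Theta_k,\dots,\Theta_{j-1}$ are pairwise coprime, with product at most $B_k^{O(\gamma)}$. So for small $\gamma$ we may replace $\Theta_k$ by its mean, with error $O(B_1\cdots B_kB_k^{-1/2})$. We bound this mean by \eqref{eq:good}, and then drop the $k$-th indicator function.

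After division by $\prod_iB_i$, the total is
\[
\ll B_j^{1/10-1/3}\prod_{k<j}\Lambda_k+\sum_{k<j}B_k^{1/10-1/2}\prod_{l<k}\Lambda_l\ll\prod_{k=1}^r\Lambda_k.
\]
The last step holds because $\prod_{l\geq k}\Lambda_l\gg(\log B_k)^{-r}$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}
By Proposition~\ref{prop:interior}, every thin set $\Omega$ satisfies
\begin{equation}\label{eq:liminf}
\liminf_{B\to\infty}\frac{N_\Omega(B)}{BL^{\rho-1-\Delta}}\geq\alpha(X,f)\tau(X,f).
\end{equation}
This holds even if the right-hand side is infinite.

Now let $\Omega\supseteq\Omega_0$. By \eqref{eq:height} and Proposition~\ref{prop:upper}, we can bound $N_\Omega(B)$ by a constant times the integral of $e^{\sum\ell_i}\prod_i(1+\ell_i)^{\delta_i-1}$ over the region $\ell_i\geq0$, $\sum_i\ell_i\leq L-c|u|+O(1)$.

Choose a linear section $\varsigma$ of $u$. Since $X$ is projective, there is $v^0\in(\Pic X)^\vee$ with all coordinates positive. For a large constant $C$, put
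\[
v=\ell-\varsigma(u)+C(1+|u|)v^0\in(\Pic X)^\vee_\R.
\]
For fixed $u$ this is a translation, and $1+\ell_i\leq v_i\ll(1+|u|)(1+\ell_i)$. So the integral is
\begin{equation}\label{eq:tail}
\ll B\int(1+|u|)^re^{-c|u|}\int_{1\leq s\leq s_u}e^{s-s_u}I(s)\dd s\dd u,\qquad s_u=L+O(1+|u|).
\end{equation}
By Lemma~\ref{lem:faces}(3) this is $O(BL^a(\log L)^h)$. This is the upper bound in (2).

Suppose that $\alpha(X,f)<\infty$. Then $a=\rho-1-\Delta$ and $h=0$. The same estimate shows that the points with $|u|>R$ contribute $O(e^{-cR/2}BL^a)$. Consider next the points with $|u|\leq R$ and $\min_i\ell_i<\eta L$. The range $s<L/2$ in \eqref{eq:tail} is negligible. In the remaining range we have $\min_iv_i<3\eta s$. So these points contribute $O((\alpha(X,f)-\alpha_{3\eta}+o(1))BL^a)$. Letting $\eta\to0$ and then $R\to\infty$ in Proposition~\ref{prop:interior} proves (1).

It remains to prove the lower bound in (2). Take a face $F$ with $a_F=a$, and let $J$ be the set of $i$ for which $v_i$ vanishes on $F$. At least two indices lie outside $J$, because $u(v)=0$ on $F$. By Proposition~\ref{prop:interior} and its proof, we can find $\x^0\in\mathcal T(\Z)$ outside any given thin subset of $\Q^r$, with non-zero coordinates and with a smooth everywhere locally soluble fibre. By Hilbert's irreducibility theorem, we may thus arrange that on the slice $\x_J=\x^0_J$:
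\begin{itemize}
\item the set $Z$ has codimension at least $2$;
\item the groups $G_i$ for $i\notin J$ are unchanged;
\item the set $\pi^{-1}(\Omega)$ is thin.
\end{itemize}
The $w_p$ then restrict to a system of local conditions on the slice. By Theorem~\ref{thm:box}, its constant is positive on the orthant of $\x^0$.

Let $F'$ be a closed ball in the relative interior of $F$, and let $C$ be large. For $v\in(L-C)F'$, consider the box $e^{v_i}<x_i/x_i^0\leq\theta e^{v_i}$, $i\notin J$. If $\theta$ is close to $1$, then $\pi(\x)$ is close to $\pi(\x^0)$ in $T(\R)$. So the fibres have real points, and $H(\pi\x)\leq B$. Each such box contributes $\gg BL^{a-\dim F}$ points outside $\Omega$. We can choose $\gg L^{\dim F}$ disjoint boxes, which gives $N_\Omega(B)\gg BL^a$. \qed

\subsection{The proof of Theorem~\ref{thm:counter}}
The Cox coordinates $x_1$, $x_2$ and $y_i$ of $X_n$ have degrees $E$, $E+2F$ and $F$. The classes $E,F$ form a basis of $\Pic X_n$ and generate the effective cone. We have $-K_{X_n}=2E+(n+3)F$.

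Let $f$ be a smooth projective model of the conic with class $(x_2/x_1y_0^2,-1)$. Its non-split divisors are $x_1=0$ and $x_2=0$, each with $\delta_D=1/2$. Their classes are independent, so $\Q[U]^\times=\Q^\times$ and the conjecture of \cite{LRS} applies. We have
\[
\alpha^*(X_n)=\frac1{2(n+3)},\qquad\eta(E)=\eta(E+2F)=2,\qquad\Gamma(\rho-\Delta)=1.
\]
Hence $c_n=\tau(X_n,f)/(n+3)$.

Parametrise $\mathcal P$ by $\langle E,v\rangle=t^2/2$, with $0\leq t\leq1$. The measure is then $t\dd t/(n+3)$, and
\[
\langle E+2F,v\rangle=\frac{4+(n-1)t^2}{2(n+3)}.
\]
Therefore $\alpha(X_n,f)=\kappa_n/(n+3)$.

At each point counted, both $|x_1|$ and $|x_2|$ are sums of two squares. So, by Landau's theorem, Proposition~\ref{prop:upper} holds with $\Omega_0$ equal to the boundary. Theorem~\ref{thm:main} now gives $N_n(B)\sim\kappa_nc_nB$.

The integrand defining $\kappa_n$ increases to $1/t$ as $n\to\infty$, and
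\[
\kappa_{16}=\frac2\pi\sqrt{\frac{19}{15}}\,\log\frac{\sqrt{15}+\sqrt{19}}2>1.01.
\]
For $n\geq16$, the bound \eqref{eq:liminf} therefore gives $\liminf N_\Omega(B)/B>c_n$ for every thin set $\Omega$. \qed

\end{document}
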